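\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IF}{\mathbb F}
\newcommand{\ko}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Kodaira fibrations over a curve of genus two]{Kodaira fibrations of every large genus\\ over a curve of genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J29; 14D05, 14H10, 57R22}
\keywords{Kodaira fibration, surface bundle, complete curve in moduli space, monodromy}

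\begin{document}

\begin{abstract}
A Kodaira fibration has base genus at least $2$ and fibre genus at least $3$. Catanese asked for the smallest base genus $b(g)$ that occurs with a given fibre genus $g$. We prove that $b(g)=2$ for all sufficiently large $g$, using one and the same base curve. Consequently, all but finitely many pairs of genera in this range are realised by Kodaira fibrations, and a single complete curve carries non-isotrivial families of smooth curves of every genus $g\geq 3$.

The main ingredient is a pencil with three multiple fibres of type $\tilde D_4$ on the square of a curve of genus $9$. It provides a large supply of ramified covers whose construction requires no base change.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first surface bundles over surfaces with non-zero signature were found by Kodaira \cite{Kod67} and Atiyah \cite{Ati69}. They are algebraic surfaces of the following kind.

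\begin{defin}
A \emph{smooth fibration} is a holomorphic submersion $S\to B$, with connected fibres, from a compact connected complex surface to a curve. It is a \emph{Kodaira fibration} if it is not isotrivial. A \emph{double Kodaira fibration} is a finite map $S\to B_1\times B_2$ both of whose components are Kodaira fibrations.
\end{defin}

Equivalently, a Kodaira fibration with fibre genus $g$ is a non-constant map from a complete curve to the moduli stack $\mathcal M_g$ of smooth curves. Its most basic invariants are $g$ and the genus $b$ of the base. One always has $g\geq3$ and $b\geq2$ \cite{Kas68}, and every $g\geq 3$ occurs over some base, by cutting down the Satake compactification with general hypersurfaces; see \cite[\S1.2]{Cat17}. In the same place Catanese asks for the value of
\[
 b(g)=\min\{\,b\mid \text{some Kodaira fibration has fibre genus $g$ and base genus $b$}\,\},
\]
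and observes that $b(3)$ and $b(4)$ are at least $3$.

Bryan and Donagi \cite{BD02} showed that $b(g)=2$ for $g=2(2n-1)n^2+1$ with $n\geq2$. This solved a problem of Mess on surface bundles. Further examples over a base of genus $2$ can be found in \cite{LLR17,CP19,PS21}. From such examples one obtains others by fibrewise \'etale covers. These multiply $g-1$ by the degree, so they give nothing when, for instance, $g-1$ is prime. The construction of Gonz\'alez D\'iez and Harvey \cite{GDH91} works for every $g\geq4$, but the genus of its parameter curve, computed by Stewart \cite{Ste26}, grows exponentially with $g$. To our knowledge it was not known whether $b(g)$ is bounded. A recent account, which also explains how the question differs from the one for the coarse moduli space, is given in \cite{GR26}.

The differentiable side is much better understood. Baykur and Korkmaz \cite{BK23} construct surface bundles of positive signature for all pairs $g\geq3$, $b\geq 2$ with fewer than twenty exceptions. They use relations in mapping class groups, a method that does not provide complex structures.

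In this paper we answer Catanese's question for all but finitely many $g$. For $t\in\IC\setminus\{\pm2\}$ let $B_t$ be the smooth projective curve of genus $2$ with affine equation
\[
 y^2=x(x^4+tx^2+1).
\]

\begin{thm}\label{thm: main}
There is an integer $g_0$ such that for every $g\geq g_0$ and every $t\neq\pm2$ there exists a double Kodaira fibration $S\to B_t\times B_t$ whose two fibrations both have fibre genus $g$. In particular, $b(g)=2$ for all $g\geq g_0$.
\end{thm}

\begin{cor}\label{cor: main}\leavevmode
\begin{enumerate}
\item All but finitely many pairs $(g,b)$ with $g\geq3$ and $b\geq2$ are the fibre genus and base genus of a Kodaira fibration.
\item There is a smooth complex projective curve which admits a non-constant map to the stack $\mathcal M_g$ for every $g\geq3$.
\item Every sufficiently large multiple of $4$ is the Euler number of a Kodaira fibration.
\end{enumerate}
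\end{cor}

Since the Euler number equals $4(g-1)(b-1)$, the divisibility in (iii) is necessary. Our value of $g_0$ is explicit but very large, and we do not determine the finitely many exceptions; see Remark \ref{rem: size}.

The difficulty is a familiar one. A ramified cover of one fibre usually extends to the whole family only after a base change. This is the tautological construction of Catanese and Rollenske \cite{CR09}. Lee, L\"onne and Rollenske \cite{LLR17} computed the degree of the necessary base change for abelian covers, and their examples show that it is substantial even for double covers. To keep the base fixed we need many covers that extend without any base change, with enough freedom in their ramification to adjust the genus.

We obtain them as pullbacks along a third fibration. After collecting some formulas in Section \ref{sect: notation}, we construct in Section \ref{sect: pencil} an \'etale cover $Y$ of $B_t\times B_t$ and a map $Y\to\IP^1$ with three fibres of the form $2D_i+4R_i$, where $D_i$ is \'etale over both factors. Every cover of the hyperbolic orbifold $(\IP^1;4,4,4)$ then pulls back to a cover of $Y$ branched at most along the $D_i$, and this cover is again smoothly fibred over $B_t$. In Section \ref{sect: monodromy} we select suitable orbifold covers, as well as one auxiliary cover which removes a congruence condition on the genus. The proofs are completed in Section \ref{sect: genera}.

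\section{Notation and formulas}\label{sect: notation}

We work over $\IC$. Let $p\colon Y\to B$ be a smooth fibration of a projective surface, with base genus $b\geq2$ and fibre $F$ of genus $f\geq2$. Let $D\subset Y$ be a smooth, possibly disconnected curve which is \'etale over $B$. Put $\hat Y=Y\setminus D$ and $\hat F=F\setminus D$. Then $\hat Y\to B$ is a differentiable fibre bundle, so there is an exact sequence
\[
 1\to\pi_1(\hat F)\to\pi_1(\hat Y)\to\pi_1(B)\to1 .
\]
We call $\pi_1(\hat F)$ the \emph{fibre group} of $p$.

Our covers will not be Galois, so we describe them by permutation representations. A finite $\pi_1(\hat Y)$-set $\Omega$ defines an unramified cover of $\hat Y$, which by \cite{GR58} extends to a finite map $h\colon S_\Omega\to Y$ with $S_\Omega$ normal. For each point of $F\cap D$ choose a small loop in $\hat F$ around it and decompose its action on $\Omega$ into cycles. The list $r_1,\dots,r_n$ of the lengths of all these cycles, for all points of $F\cap D$ together, is the \emph{ramification list} of $\Omega$.

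The following is the non-Galois form of the usual computation; compare \cite{CR09,LLR17}.

\begin{prop}\label{prop: formulas}
Assume that the fibre group acts transitively on $\Omega$. Then $S_\Omega$ is smooth and $S_\Omega\to B$ is a smooth fibration, whose fibre genus $g$ satisfies
\begin{equation}\label{eq: genus}
 2g-2=|\Omega|\,(2f-2)+\sum_{\nu}(r_\nu-1).
\end{equation}
Assume in addition that
\begin{equation}\label{eq: normalisation}
 K_{Y/B}^2=0\quad\text{and}\quad K_{Y/B}\cdot C=2\deg(C\to B)\ \text{ for each component $C$ of $D$}.
\end{equation}
Then the signature is
\begin{equation}\label{eq: signature}
 \sigma(S_\Omega)=\frac23\sum_\nu\Big(r_\nu-\frac1{r_\nu}\Big),
\end{equation}
and $S_\Omega\to B$ is a Kodaira fibration as soon as some $r_\nu>1$.
\end{prop}

\begin{proof}
Near a point of $D$ choose coordinates $(u,v)$ with $p(u,v)=u$ and $D=\{v=0\}$. Over a small bidisc each component of $S=S_\Omega$ is given by $(u,w)\mapsto(u,w^r)$ for some $r\geq1$. Hence $S$ is smooth and $S\to B$ is a submersion. Its fibres are connected by transitivity, and \eqref{eq: genus} is the Hurwitz formula.

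The components $R$ of $h^{-1}(D)$ are smooth and pairwise disjoint. Suppose that $R$ maps with degree $k$ onto the component $C$ of $D$ and that $h$ has ramification index $r$ along $R$. By adjunction $C^2=-K_{Y/B}\cdot C$, so
\[
 h^*K_{Y/B}\cdot R=k\,K_{Y/B}\cdot C=2\deg(R\to B),\qquad R^2=\frac kr\,C^2=-\frac2r\deg(R\to B).
\]
Squaring $K_{S/B}=h^*K_{Y/B}+\sum_R(r-1)R$ gives
\[
 K_{S/B}^2=\sum_R2\deg(R\to B)\Big(2(r-1)-\frac{(r-1)^2}{r}\Big)=2\sum_\nu\Big(r_\nu-\frac1{r_\nu}\Big).
\]
For a smooth fibration $3\sigma(S)=K_S^2-2c_2(S)=K_{S/B}^2$, which proves \eqref{eq: signature}. An isotrivial smooth fibration with fibre genus at least $2$ has a finite \'etale cover which is a product, so its signature vanishes. The last claim follows.
\end{proof}

\section{A pencil with three multiple fibres}\label{sect: pencil}

From now on we fix $t\neq\pm2$ and write $B=B_t$. Throughout this section $\{i,j,k\}=\{1,2,3\}$.

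\subsection{A curve of genus nine}

Consider the group
\[
 G=\big\langle s_1,s_2,s_3\ \big|\ s_1^2=s_2^2=s_3^2=1,\ \text{the elements } z_i=[s_j,s_k]\text{ are central}\big\rangle .
\]
We have $z_i^2=[s_j^2,s_k]=1$. Sending $s_i$ to $1$ and $s_j,s_k$ to generating reflections of the dihedral group of order $8$ kills $z_j$ and $z_k$ but not $z_i$. Hence $Z=\langle z_1,z_2,z_3\rangle\cong(\IZ/2)^3$. Also $G/Z\cong(\IZ/2)^3$, so $G$ has order $64$. Put
\[
 Z_i=\langle z_j,z_k\rangle,\qquad z=z_1z_2z_3,\qquad \rho=(s_1s_2s_3)^{-1}.
\]
The conjugacy class of $s_i$ is $s_iZ_i$, the subgroup $Z_i$ is a complement to $\langle z\rangle$ in $Z$, and $\rho^2=z$.

Let $X\to\IP^1$ be the $G$-cover branched over $-t,2,-2,\infty$ with local monodromies $s_1,s_2,s_3,\rho$ along a standard system of loops. Then
\[
 2g(X)-2=64\big(-2+\tfrac32+\tfrac34\big)=16,
\]
so $X$ has genus $9$.

\begin{lem}\label{lem: fixed points}
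Each element of $s_iZ_i$ has exactly $8$ fixed points on $X$. The fixed points of $z$ are the $16$ points over $\infty$. Every other non-trivial element of $G$ with a fixed point lies in $s_1s_2s_3Z$.
\end{lem}

\begin{proof}
The non-trivial stabilisers are the conjugates of the groups $\langle s_i\rangle$ and $\langle\rho\rangle=\{1,\rho,z,\rho^{-1}\}$. The $32$ points over the $i$-th branch point are shared equally among the four conjugates of $s_i$. The element $z$ is central, and the conjugates of $\rho^{\pm1}$ lie in $s_1s_2s_3Z$.
\end{proof}

In particular the elements of $z_is_iZ_i=s_iZ\setminus s_iZ_i$ have no fixed points.

\begin{lem}\label{lem: quotient}
The set $H=Z_1\cup z_1s_1Z_1$ is a normal subgroup of order $8$ which acts freely on $X$, and $X/H\cong B$.
\end{lem}

\begin{proof}
Since $z_1s_1$ is an involution and $Z_1$ is central, $H$ is a subgroup. It is a union of conjugacy classes, and it acts freely by Lemma \ref{lem: fixed points}. The quotient $G/H$ is dihedral of order $8$. In it $s_2$ and $s_3$ become generating reflections and $s_1$ becomes the central involution.

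On the other hand, $(x,y)\mapsto(-x,\sqrt{-1}\,y)$ and $(x,y)\mapsto(1/x,y/x^3)$ generate a dihedral group of order $8$ acting on $B$, with quotient map $x^2+x^{-2}$. This map is branched over $-t,2,-2,\infty$ with indices $2,2,2,4$, and the local monodromy at $-t$ is the hyperelliptic involution, which is central. The local monodromies at $2$ and $-2$ generate the group together with this central element, so they are non-commuting involutions. Any two ordered pairs of non-commuting involutions differ by an automorphism of the dihedral group. Hence the covers $B$ and $X/H$ of $\IP^1$ are isomorphic.
\end{proof}

\subsection{Three configurations of graphs}

For $a\in G$ let $\Gamma_a=\{(x,ax)\mid x\in X\}\subset X\times X$. We have $\Gamma_a^2=-16$. For $a\neq a'$ the graphs $\Gamma_a$ and $\Gamma_{a'}$ meet transversally, once for each fixed point of $a^{-1}a'$. Define
\[
 \tilde\Delta=\Gamma_1,\qquad \tilde R_i=\Gamma_{z_i},\qquad \tilde D_i=\sum_{a\in z_is_iZ_i}\Gamma_a,\qquad E_i=\tilde D_i+2\tilde R_i\qquad(i=1,2,3).
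\]
All these divisors are invariant under the diagonal action of $G$, which acts on the labels by conjugation. All labels $a$ satisfy $a^2=1$, so the divisors are also invariant under exchanging the two factors.

\begin{lem}\label{lem: configuration}
The four components of $\tilde D_i$ are pairwise disjoint and each meets $\tilde R_i$ in $8$ points. The divisor $E_i$ is connected and $E_i^2=0$. The divisors $E_1,E_2,E_3,\tilde\Delta$ are pairwise disjoint.
\end{lem}

\begin{proof}
Table \ref{tab: intersections} lists the position of $a^{-1}a'$ for each pair of distinct graphs. In the fourth row we use $z_i\in Z_j$. The last column follows from Lemma \ref{lem: fixed points}. Thus $E_i\cdot\tilde R_i=4\cdot8-2\cdot16=0$, and $E_i\cdot\Gamma=-16+2\cdot 8=0$ for each component $\Gamma$ of $\tilde D_i$.
\end{proof}

\begin{table}[ht]
\caption{Intersections of the graphs}\label{tab: intersections}
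\begin{tabular}{cccc}
\toprule
$\Gamma_a$ in & $\Gamma_{a'}$ in & $a^{-1}a'$ in & $\Gamma_a\cdot\Gamma_{a'}$\\
\midrule
$\tilde R_i$ & $\tilde D_i$ & $s_iZ_i$ & $8$\\
$\tilde D_i$ & $\tilde D_i$ & $Z_i\setminus\{1\}$ & $0$\\
$\tilde R_i$ & $\tilde R_j$ & $\{z_iz_j\}$ & $0$\\
$\tilde R_i$ & $\tilde D_j$ & $z_js_jZ_j$ & $0$\\
$\tilde D_i$ & $\tilde D_j$ & $s_is_jZ$ & $0$\\
$\tilde\Delta$ & $\tilde R_i$ & $\{z_i\}$ & $0$\\
$\tilde\Delta$ & $\tilde D_i$ & $z_is_iZ_i$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

So the intersection matrix of $E_i$ is $8$ times that of the extended Dynkin diagram with one central vertex and four leaves. It is a general principle that three disjoint divisors of this kind are supported on fibres of a map to a curve; see Totaro \cite{Tot00}. We need the exact multiplicities, and therefore argue directly.

\begin{prop}\label{prop: pencil}
There are a morphism $\tilde\varphi\colon X\times X\to\IP^1$ with connected fibres and distinct points $q_1,q_2,q_3\in\IP^1$ such that $\tilde\varphi^*q_i=2E_i$. It is constant on $\tilde\Delta$ and invariant under the diagonal action of $G$.
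\end{prop}

\begin{proof}
Let $L=\ko(E_1-E_2)$.

\smallskip\noindent\textbf{Step 1: $L^{\otimes2}$ is trivial.}
By Lemma \ref{lem: configuration} the self-intersection of $L$ is zero. Each $E_i$ has degree $6$ over both factors, so $L$ is orthogonal to the ample class $X\times\{x\}+\{x\}\times X$. By the Hodge index theorem $c_1(L)$ vanishes in rational cohomology. It then vanishes in $H^2(X\times X;\IZ)$, which is torsion free. Hence
\[
 L\cong\pr_1^*\eta\otimes\pr_2^*\eta'\qquad\text{with }\eta,\eta'\in\Pic^0(X).
\]
Invariance under exchanging the factors gives $\eta\cong\eta'$. Since $\tilde\Delta$ is disjoint from $E_1$ and $E_2$, the restriction $L|_{\tilde\Delta}\cong\eta^{\otimes2}$ is trivial.

Thus $2E_1$ and $2E_2$ are disjoint and linearly equivalent. They define a morphism $\tilde\varphi\colon X\times X\to\IP^1$ with fibres $2E_1$ over $q_1=0$ and $2E_2$ over $q_2=\infty$.

\smallskip\noindent\textbf{Step 2: $L$ is not trivial.}
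Let $x\in X$ be a point with stabiliser $\langle\rho\rangle$. Its orbit consists of the $16$ fixed points of $z$ and splits into the four $Z$-orbits $Zx$, $Zs_1x$, $Zs_2x$, $Zs_3x$. Each $Z_i$ acts simply transitively on each of them, being a complement to $\langle z\rangle$. So the restriction of $E_1-E_2$ to $\{x\}\times X$ is the divisor
\[
 2\,[z_1x]-2\,[z_2x]+\sum_{y\in Zs_1x}[y]-\sum_{y\in Zs_2x}[y].
\]
It is invariant under $z$. Its multiplicity is odd at eight of the fixed points of $z$ and even at the other eight. If it were the divisor of a rational function $u$, then $z^*u=\pm u$. Near each fixed point $z$ acts as $w\mapsto-w$, so the order of $u$ would have the same parity at all $16$ points. This is a contradiction.

\smallskip\noindent\textbf{Step 3: the fibres are connected.}
Let $X\times X\to C\to\IP^1$ be the Stein factorisation of $\tilde\varphi$. As $E_1$ and $E_2$ are connected, $C\to\IP^1$ is totally ramified over $0$ and $\infty$. Its degree therefore divides the multiplicity of $\tilde D_1$ in $2E_1$, which is $2$.

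Suppose the degree is $2$. Then $E_1$ and $E_2$ are scheme-theoretic fibres of $X\times X\to C$. By Step 2 the curve $C$ is not rational, so it carries a non-zero holomorphic $1$-form. Its pullback is a non-zero form $\pr_1^*\alpha+\pr_2^*\beta$ with $\alpha,\beta\in H^0(X,K_X)$. As a section of $\Omega^1_{X\times X}$ it vanishes along $\tilde R_1$, because $\tilde R_1$ is a multiple component of a fibre. But it vanishes at $(x,y)$ only if $\alpha(x)=0$ and $\beta(y)=0$. Since $\tilde R_1$ maps onto both factors we get $\alpha=\beta=0$, a contradiction.

\smallskip\noindent\textbf{Step 4: conclusion.}
The curves $E_3$ and $\tilde\Delta$ are connected and disjoint from $E_1$ and $E_2$. So each lies in one fibre of $\tilde\varphi$, over a point different from $0$ and $\infty$. Put $q_3=\tilde\varphi(E_3)$. Since $E_3^2=0$, Zariski's lemma \cite[III.8.2]{BHPV04} shows that $E_3$ is a rational multiple of $\tilde\varphi^*q_3$. Comparing degrees over a factor gives $\tilde\varphi^*q_3=2E_3$.

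Finally, an element of $G$ acting diagonally preserves the divisor of the rational function $\tilde\varphi$, and so multiplies $\tilde\varphi$ by a constant. It also preserves $E_3$, so the constant is $1$.
\end{proof}

\subsection{Descent to a base of genus two}

Let $Y=(X\times X)/H$, where $H$ acts diagonally. By Lemma \ref{lem: quotient} we have \'etale covers
\[
 X\times X\longrightarrow Y\xrightarrow{\ (p_1,p_2)\ }B\times B,
\]
and $p_1,p_2\colon Y\to B$ are smooth fibrations with fibre $X$. Let $\Delta$, $R_i$, $D_i$ be the reduced images in $Y$ of $\tilde\Delta$, $\tilde R_i$, $\tilde D_i$. The map $\tilde\varphi$ descends to a morphism $\varphi\colon Y\to\IP^1$ with connected fibres, which is constant on $\Delta$ and satisfies
\begin{equation}\label{eq: fibres}
 \varphi^*q_i=2D_i+4R_i .
\end{equation}
We will use the branch curve
\[
 D=D_1\cup D_2\cup D_3\cup\Delta,\qquad \hat Y=Y\setminus D .
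\]
By Lemma \ref{lem: configuration} it is smooth. For both $p_1$ and $p_2$ the curve $\Delta$ is a section and each $D_i$ is \'etale of degree $4$ over $B$. Each component of $D$ is the quotient of a graph by a subgroup of $H$, so it has the same degree under $p_1$ and $p_2$. The relative canonical class of $p_1$ is $p_2^*K_B$, and vice versa. Hence \eqref{eq: normalisation} holds for both fibrations.

Consider the triangle group
\[
 \Lambda=\pi_1^{\mathrm{orb}}(\IP^1;4,4,4)=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_1\gamma_2\gamma_3,\ \gamma_1^4,\ \gamma_2^4,\ \gamma_3^4\rangle,
\]
where $\gamma_i$ is a loop around $q_i$.

\begin{cor}\label{cor: triangle}
There is a homomorphism $\psi\colon\pi_1(\hat Y)\to\Lambda$ with the following properties.
\begin{enumerate}
\item A small loop around $D_i$ maps to a conjugate of $\gamma_i^2$, and a small loop around $\Delta$ maps to $1$.
\item The fibre groups of $p_1$ and of $p_2$ both map onto $\Lambda$.
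\end{enumerate}
\end{cor}

\begin{proof}
Let $Y'=Y\setminus\bigcup_iD_i$ and $Y''=Y'\setminus\bigcup_iR_i$. The map $\varphi\colon Y''\to\IP^1\setminus\{q_1,q_2,q_3\}$ is proper and surjective with connected fibres, hence surjective on fundamental groups. The kernel of the surjection $\pi_1(Y'')\to\pi_1(Y')$ is normally generated by small loops around the $R_i$. By \eqref{eq: fibres} these map to conjugates of the $\gamma_i^4$. We obtain a surjection $\psi'\colon\pi_1(Y')\to\Lambda$, and let $\psi$ be its composition with $\pi_1(\hat Y)\to\pi_1(Y')$. Then (i) follows from \eqref{eq: fibres} and from $\Delta\subset Y'$.

For either projection, $Y'\to B$ is a fibre bundle with section $\Delta$. So $\pi_1(Y')$ is generated by $\pi_1(\Delta)$ and the fundamental group of a fibre. As $\Delta$ lies in $Y''$ and is contracted by $\varphi$, the map $\psi'$ is trivial on $\pi_1(\Delta)$. It therefore maps the fundamental group of the fibre onto $\Lambda$. A fibre of $\hat Y\to B$ is a fibre of $Y'\to B$ with one more point removed, and (ii) follows.
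\end{proof}

\begin{rem}
Step 2 in the proof of Proposition \ref{prop: pencil} is essential. If the $E_i$ themselves were fibres, then $\Lambda$ would be replaced by the finite group $\pi_1^{\mathrm{orb}}(\IP^1;2,2,2)$.
\end{rem}

\section{Explicit monodromy representations}\label{sect: monodromy}

\subsection{Covers of the triangle orbifold}

We first construct $\Lambda$-sets in which the degree and the amount of ramification can be varied independently.

\begin{lem}\label{lem: U}
Let $m\geq1$ and $l\geq0$ be integers with $8l\leq m$. There is a transitive $\Lambda$-set $U$ with $9m$ elements on which $\gamma_1,\gamma_2,\gamma_3$ have only cycles of length $1$ and $4$, with $6m+2l$ cycles of length $4$ in total.
\end{lem}

\begin{proof}
Let $I,J\in\mathrm{SL}_2(\IF_3)$ generate a quaternion group, so that $I^2=J^2=(IJ)^2=-1$. Fix $0\neq w\in\IF_3^2$ and consider the affine maps
\[
 \gamma_1(v)=Iv,\qquad\gamma_2(v)=Jv+w,\qquad\gamma_3=(\gamma_1\gamma_2)^{-1}
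\]
of $\IF_3^2$. Each linear part has square $-1$. So each map has a unique fixed point, its square is the reflection in that point, and its cycle type is $(4,4,1)$. This defines an action of $\Lambda$. The fixed points of $\gamma_1$ and $\gamma_2$ differ, so $\gamma_1^2\gamma_2^2$ is a non-trivial translation. Its conjugate by $\gamma_1$ is an independent translation, because $I$ has no eigenvector over $\IF_3$. Thus the action is transitive.

Let $C_0\to\IP^1$ be the corresponding cover of degree $9$. Then $2g(C_0)-2=-18+3\cdot6=0$. Let $q\in C_0$ be the unramified point over $q_1$.

Now let $\alpha$ be the $m$-cycle $n\mapsto n+1$ on $\IZ/m$. Divide the letters $0,\dots,8l-1$ into $l$ blocks of eight consecutive letters. Let $\tau$ be the permutation which adds $2$ modulo $8$ inside each block and fixes the remaining letters. It is a product of $2l$ disjoint $4$-cycles. The permutation $\alpha\circ\tau$ runs through the positions of each block in the order $0,3,6,1,4,7,2,5$ and then passes to the first letter after the block. So it is an $m$-cycle, say $\alpha\tau=\beta\alpha\beta^{-1}$.

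Hence $\tau=\alpha^{-1}\beta\alpha\beta^{-1}$ is the commutator of two permutations which generate a transitive group. Since $C_0$ has genus one, there is a connected cover $C\to C_0$ of degree $m$, branched at most over $q$, with local monodromy $\tau$. The composition $C\to\IP^1$ is branched only over $q_1,q_2,q_3$. All its ramification points have index $4$, and there are $6m+2l$ of them. We take for $U$ a general fibre of $C\to\IP^1$.
\end{proof}

\subsection{A cover branched along the section}

Used on their own, the sets $U$ only give fibre genera $g\equiv1\pmod 8$. We correct this with a cover branched along $\Delta$ whose degree is a power of $2$ and whose fibre genus is even.

Covers branched along a single section go back to Parshin \cite{Par68}; for Heisenberg covers of this type see \cite{CP19}. To avoid a base change we use a quotient of the fibre group that involves no choices, together with an affine permutation action. Affine groups play a related role in the Kodaira--Parshin family of \cite{LV20}. Put
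\[
 d=2^{34\cdot3^{170}},
\]
and let $\mu\in\pi_1(\hat Y)$ be a small loop around $\Delta$ in a fibre of $p_1$.

\begin{lem}\label{lem: T}
There is a $\pi_1(\hat Y)$-set $T$ with $d$ elements such that
\begin{enumerate}
\item small loops around $D_1,D_2,D_3$ act trivially;
\item $\mu$ has exactly one fixed point and all its other cycles have length $3$;
\item the normal closure of $\mu$ acts transitively.
\end{enumerate}
\end{lem}

\begin{proof}
We construct an action of the quotient $\Pi=\pi_1(Y\setminus\Delta)$ of $\pi_1(\hat Y)$, so that (i) is automatic. Let $\Phi\vartriangleleft\Pi$ be the fundamental group of a fibre of $p_1\colon Y\setminus\Delta\to B$. It is free on generators $a_1,b_1,\dots,a_9,b_9$, which can be chosen such that $\mu=\prod_n[a_n,b_n]$. Conjugation by $\Pi$ preserves the conjugacy class of $\mu$ in $\Phi$, because the monodromy consists of orientation-preserving diffeomorphisms of the once-punctured fibre.

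Let $M\subset\Phi$ be the characteristic subgroup generated by all cubes and by $[\Phi,[\Phi,\Phi]]$. The quotient $Q=\Phi/M$ is the free group of class two and exponent three on $18$ generators, so
\[
 |Q|=3^{18+\binom{18}2}=3^{171}.
\]
The image $\bar\mu$ of $\mu$ in $Q$ is central, and is therefore fixed by $\Pi$. It has order $3$, as one sees by sending $a_1,b_1$ to generators of the Heisenberg group of order $27$ and the other generators to $1$.

The group $\Pi$ acts by conjugation on $W=H_1(M;\IF_2)$, and $\Phi$ acts through $Q$. As $\bar\mu$ has odd order,
\[
 W=W^{\bar\mu}\oplus V,\qquad V=(1-\bar\mu)W,
\]
and $1-\bar\mu$ is invertible on $V$. Both summands are $\Pi$-invariant, since $\Pi$ fixes $\bar\mu$. The group $M$ is normal of index $3$ in $M'=\langle M,\mu\rangle$, so the transfer identifies $H_1(M';\IF_2)$ with $W^{\bar\mu}$. Schreier's formula for the ranks of $M$ and $M'$ gives
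\[
 \dim V=\big(1+17|Q|\big)-\big(1+17|Q|/3\big)=34\cdot3^{170},
\]
that is, $|V|=d$.

Let $K\subset M$ be the preimage of $W^{\bar\mu}$. It is normal in $\Pi$, and $\Pi$ acts by conjugation on the extension
\[
 1\to V\to\Phi/K\to Q\to1 .
\]
Let $T=V\mu\subset\Phi/K$ be the preimage of $\bar\mu$. This is a $\Pi$-invariant set with $d$ elements. For $v,w\in V$, writing $V$ additively, we have
\[
 \mu\,(w\mu)\,\mu^{-1}=(\bar\mu w)\,\mu,\qquad v\,(w\mu)\,v^{-1}=\big(w+(1-\bar\mu)v\big)\,\mu .
\]
The first formula gives (ii), since $\bar\mu$ fixes no non-zero vector of $V$. The second shows that $V$ acts transitively on $T$. Every element of $V=(1-\bar\mu)V$ is a commutator $v\mu v^{-1}\mu^{-1}$, and so lies in the image of the normal closure of $\mu$. This proves (iii).
\end{proof}

\section{Computing the fibre genera}\label{sect: genera}

We now combine the two representations.

\begin{thm}\label{thm: invariants}
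For all integers $m\geq1$ and $l\geq0$ with $8l\leq m$ there is a double Kodaira fibration $S\to B\times B$ whose two fibrations have the same fibre genus $g$, where
\[
 g-1=(99d-3)\,m+8d\,l,\qquad \sigma(S)=\tfrac{16}{3}(10d-1)\,m+16d\,l .
\]
\end{thm}

\begin{proof}
Let $\pi_1(\hat Y)$ act on the set $U$ of Lemma \ref{lem: U} through the homomorphism $\psi$ of Corollary \ref{cor: triangle}, and diagonally on $\Omega=T\times U$. Then $|\Omega|=9dm$. Put $S=S_\Omega$. The map $S\to Y\to B\times B$ is finite.

Let $p$ be either of $p_1$ and $p_2$. The fibre group of $p$ is normal and contains $\mu$, since $\mu$ is already trivial in $\pi_1(Y)$. So it contains the normal closure of $\mu$, which acts transitively on $T$ and trivially on $U$. The fibre group also acts transitively on $U$, by Corollary \ref{cor: triangle}(ii). Hence it acts transitively on $\Omega$, and Proposition \ref{prop: formulas} applies.

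It remains to find the ramification list. A fibre of $p$ meets $\Delta$ once, and $\mu$ has
\[
 \tfrac{d-1}{3}\cdot9m=3(d-1)m
\]
cycles of length $3$ on $\Omega$. The fibre meets each $D_i$ in four points. A loop around such a point acts trivially on $T$ and as a conjugate of $\gamma_i^2$ on $U$, and each $4$-cycle of $\gamma_i$ yields two $2$-cycles of $\gamma_i^2$. These twelve points therefore contribute
\[
 4\cdot2\cdot d\,(6m+2l)=8d\,(6m+2l)
\]
cycles of length $2$. All other cycles have length $1$. By \eqref{eq: genus} and \eqref{eq: signature},
\begin{align*}
 2g-2&=16\cdot9dm+6(d-1)m+8d(6m+2l)=(198d-6)m+16dl,\\
 \sigma(S)&=\tfrac23\Big(\tfrac83\cdot3(d-1)m+\tfrac32\cdot8d(6m+2l)\Big)=\tfrac{16}3(10d-1)m+16dl .
\end{align*}
The signature is positive, so both fibrations are Kodaira fibrations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The number $A=99d-3$ is odd and $8d$ is a power of $2$, so the two are coprime. Put $g_0=8A(A+d)+1$, which does not depend on $t$, and let $g\geq g_0$. Choose $l$ with $0\leq l<A$ and $8dl\equiv g-1\pmod A$. Then $m=(g-1-8dl)/A$ is an integer, and
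\[
 m>\frac{8A(A+d)-8dA}{A}=8A>8l .
\]
Theorem \ref{thm: invariants} provides a double Kodaira fibration over $B\times B$ with fibre genus $g$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: main}]
The pullback of a Kodaira fibration along a non-constant map of smooth projective curves is a Kodaira fibration with the same fibre genus. For each $g$ with $3\leq g<g_0$ choose a Kodaira fibration with fibre genus $g$, as in \cite[\S1.2]{Cat17}. Let $C_g$ be its base and $b_g$ the genus of $C_g$.

(i) The curve $B$ has connected \'etale covers of every genus $b\geq2$, so all pairs with $g\geq g_0$ are realised. For $g<g_0$ the curve $C_g$ has connected, possibly ramified, double covers of every genus $b\geq2b_g-1$. Only finitely many pairs remain.

(ii) Take a smooth projective curve which dominates $B$ and the finitely many curves $C_g$.

(iii) The surface in Theorem \ref{thm: main} has Euler number $4(g-1)$.
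\end{proof}

\begin{rem}\label{rem: size}
The size of $g_0$ is caused by Lemma \ref{lem: T}, where we made no attempt to be economical. If $T$ is replaced by a single point, then the proof of Theorem \ref{thm: invariants} goes through with $d=1$ and gives
\[
 g-1=96m+8l,\qquad\sigma(S)=48m+16l .
\]
Taking $0\leq l\leq11$ and $m\geq88$ we find $b(g)=2$ for every $g\equiv1\pmod8$ with $g\geq8537$. We do not know the largest $g$ for which $b(g)>2$.
\end{rem}

\begin{thebibliography}{BHPV04}

\bibitem[Ati69]{Ati69}
M.~F. Atiyah.
\newblock The signature of fibre-bundles.
\newblock In {\em Global Analysis (Papers in Honor of K.~Kodaira)}, pages 73--84. Univ. Tokyo Press, Tokyo, 1969.

\bibitem[BD02]{BD02}
J.~Bryan and R.~Donagi.
\newblock Surface bundles over surfaces of small genus.
\newblock {\em Geom. Topol.}, 6:59--67, 2002.

\bibitem[BHPV04]{BHPV04}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven.
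\newblock {\em Compact complex surfaces}.
\newblock Springer, Berlin, second edition, 2004.

\bibitem[BK23]{BK23}
R.~\.{I}. Baykur and M.~Korkmaz.
\newblock Geography of surface bundles over surfaces.
\newblock arXiv:2302.06702, 2023.

\bibitem[Cat17]{Cat17}
F.~Catanese.
\newblock Kodaira fibrations and beyond: methods for moduli theory.
\newblock {\em Jpn. J. Math.}, 12:91--174, 2017. arXiv:1611.06617.

\bibitem[CP19]{CP19}
A.~Causin and F.~Polizzi.
\newblock Surface braid groups, finite Heisenberg covers and double Kodaira fibrations.
\newblock arXiv:1905.03170, 2019.

\bibitem[CR09]{CR09}
F.~Catanese and S.~Rollenske.
\newblock Double Kodaira fibrations.
\newblock {\em J. Reine Angew. Math.}, 628:205--233, 2009.

\bibitem[GDH91]{GDH91}
G.~Gonz\'alez D\'iez and W.~J. Harvey.
\newblock On complete curves in moduli space. I, II.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 110(3):461--466, 467--472, 1991.

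\bibitem[GR58]{GR58}
H.~Grauert and R.~Remmert.
\newblock Komplexe R\"aume.
\newblock {\em Math. Ann.}, 136:245--318, 1958.

\bibitem[GR26]{GR26}
S.~Grushevsky and C.~Ritzenthaler.
\newblock A complete curve of genus 5 in the moduli space of curves of genus 3 and related questions.
\newblock arXiv:2607.13486, 2026.

\bibitem[Kas68]{Kas68}
A.~Kas.
\newblock On deformations of a certain type of irregular algebraic surface.
\newblock {\em Amer. J. Math.}, 90:789--804, 1968.

\bibitem[Kod67]{Kod67}
K.~Kodaira.
\newblock A certain type of irregular algebraic surfaces.
\newblock {\em J. Analyse Math.}, 19:207--215, 1967.

\bibitem[LLR17]{LLR17}
J.~A Lee, M.~L\"onne, and S.~Rollenske.
\newblock Double Kodaira fibrations with small signature.
\newblock arXiv:1711.01792, 2017.

\bibitem[LV20]{LV20}
B.~Lawrence and A.~Venkatesh.
\newblock Diophantine problems and $p$-adic period mappings.
\newblock {\em Invent. Math.}, 221:893--999, 2020.

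\bibitem[Par68]{Par68}
A.~N. Parshin.
\newblock Algebraic curves over function fields. I.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 32:1191--1219, 1968.

\bibitem[PS21]{PS21}
F.~Polizzi and P.~Sabatino.
\newblock Extra-special quotients of surface braid groups and double Kodaira fibrations with small signature.
\newblock arXiv:2102.04963, 2021.

\bibitem[Ste26]{Ste26}
C.~Stewart.
\newblock Complete families of curves in the moduli space of genus $g$ curves.
\newblock arXiv:2606.03779, 2026.

\bibitem[Tot00]{Tot00}
B.~Totaro.
\newblock The topology of smooth divisors and the arithmetic of abelian varieties.
\newblock {\em Michigan Math. J.}, 48:611--624, 2000.

\end{thebibliography}

\end{document}
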